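\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\EF}{\mathbb{E}_F}
\newcommand{\EA}{\mathbb{E}_A}
\newcommand{\dA}{\bar\delta_A}
\newcommand{\dF}{\bar\delta_F}
\newcommand{\lv}{\underline{v}}

\begin{document}

\title{\textbf{Competitive Credit with Stochastic Discounting: Backloading at Every Horizon}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee and Garrett (2026) study competitive lending to an agent who privately draws a discount factor in each period and may overestimate his future patience. They show that consumption is inefficiently backloaded, even under correct beliefs, if there are three periods and the equilibrium contract is interior and fully separating. We prove backloading at every horizon, allowing for pooling and corner solutions. We then show that the distortions compound. Under an Inada condition, the wedge between the first date and date $t$ grows exponentially in $t$, outside an event of exponentially small probability, if the agent is strictly optimistic or relative risk aversion is bounded away from zero and infinity. With logarithmic utility and correct beliefs, equilibrium consumption thus comes to exceed efficient consumption by an exponential factor on typical paths, although their means grow at the same rate. Counterexamples show that optimism, independence of discount factors over time and, under correct beliefs, some restriction on risk aversion cannot be dispensed with.

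\medskip
\emph{JEL classification}: D82, D86

\emph{Keywords}: credit, stochastic discount factor, backloading, pooling, dynamic mechanism design
\end{abstract}

\section{Introduction}

Do competitive lenders induce borrowers to consume too early or too late? Heidhues and K\H{o}szegi (2010) find that naive quasi-hyperbolic borrowers consume too early, and Gottlieb and Zhang (2021) find that the resulting loss vanishes as the horizon grows. Chatterjee and Garrett (2026, henceforth CG) replace quasi-hyperbolic discounting with a private, i.i.d.\ discount factor whose distribution the agent may misjudge. They argue that consumption is then often too \emph{late}.

When discounting is truly random, their central result on timing is their Proposition 6. It states that every type but the least patient would gain from moving consumption earlier at no cost to the firm. The result is for three periods, so that only one discount factor is drawn after contracting. It also assumes two properties of the solution: consumption is always positive, and no two types are pooled. For longer horizons, CG establish backloading when the agent is in fact always impatient (their Propositions 2 and 3), and they compare expected growth rates (their Proposition 7 and Corollary 3). The latter comparison shows no distortion when beliefs are correct. This leaves open whether backloading is a general property of the model, and whether it matters in a long relationship with correct beliefs. We answer both questions.

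\textbf{Model. }We keep the model of CG, with any finite number of periods and types. True probabilities need not have full support, so their degenerate and richer settings are treated together.

\textbf{Backloading at every date. }Proposition \ref{prop:MAIN} removes all three restrictions from CG's result. At every date at which a type is drawn after contracting, and after every history that occurs, consumption is weakly backloaded. It is strictly backloaded for all but the lowest type whenever there is both current and future consumption. Under an Inada condition, even this last qualification is unnecessary. Pooling is a real possibility, and we give a condition on primitives under which it occurs at every such date.

\textbf{Long horizons. }Proposition \ref{prop:COMPOUND} compares equilibrium and efficient policies along the realised path of discount factors. The key observation is that the ratio of the efficient to the equilibrium marginal cost of utility is a supermartingale under the true probabilities. Under the conditions in the abstract, it decays exponentially at a rate independent of the horizon. We deduce a pathwise comparison of consumption levels (Corollary \ref{cor:LOG}), and that welfare losses persist at long horizons, including under correct beliefs (Corollary \ref{cor:WELFARE}).

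\textbf{Limits of the results. }CG's assumption that the agent's beliefs first-order dominate the truth turns out to be necessary for backloading to hold for every set of discount factors (Proposition \ref{prop:CONVERSE}). Backloading can also fail when discount factors are persistent, even with two types, four periods and correct beliefs (Example \ref{ex:MARKOV}). Finally, with correct beliefs and unrestricted utility, distortions need not compound (Example \ref{ex:BOUNDED}).

\subsection{Further literature}

With a single draw of the discount factor, the problem is close to that of Farhi and Werning (2013), who study estate taxation when parents differ in their altruism. Signing distortions in the presence of pooling is a classical concern of static income taxation; see Guesnerie and Seade (1982) and Hellwig (2007). The perturbations behind Proposition \ref{prop:MAIN} are in that tradition. They build on CG's finding that upward incentive constraints bind.

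We use promised utility as a state variable, following Green (1987) and Spear and Srivastava (1987). Martingale properties of the marginal cost of utility are familiar from Rogerson (1985) and Thomas and Worrall (1990), and CG's Proposition 7 is of this kind. It involves the \emph{mean} discount factor. Our supermartingale involves the \emph{realised} discount factors, which is what permits a pathwise comparison with efficiency. Taking square roots to show that a product decays is a device of Kakutani (1948).

Citanna and Siconolfi (2022) obtain persistent inefficiency in a model with time-inconsistent preferences. That persistent types can change which incentive constraints bind is a theme of Battaglini and Lamba (2019). See Loch-Temzelides (2026) for recent work on insurance with persistent tastes.

\section{General Model}\label{sec:MODEL}

\textbf{Environment and payoffs. }There are $T\geq3$ periods. Firms face a gross interest rate $R\geq1$, and the agent's income has date-1 value $I_T>0$. His realised payoff is $\sum_{t=1}^T D_tu(c_t)$, where $D_1=1$ and $D_t=\delta_1\cdots\delta_{t-1}$. The function $u:\mathbb{R}_+\to\mathbb{R}\cup\{-\infty\}$ is continuous, strictly increasing, strictly concave and twice continuously differentiable on $(0,\infty)$, with $u(c)\to\infty$ and $u'(c)\to0$ as $c\to\infty$.

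Let $\lv=u(0)$, normalised to zero if finite. Utilities $v_t=u(c_t)$ lie in $\mathcal V=[0,\infty)$ or $\mathcal V=\mathbb{R}$ accordingly. With $\phi=u^{-1}$, the marginal cost of utility is $\phi'(v_t)=1/u'(c_t)$. Derivatives at a lower bound are right derivatives. The \emph{Inada condition} is $\lim_{c\downarrow0}u'(c)=\infty$. It is automatic if $\lv=-\infty$, and we assume it only where stated.

\textbf{Types and beliefs. }At each date $t\leq T-1$ the agent privately learns $\delta_t$, drawn independently from $\Delta=\{\delta^{(1)},\dots,\delta^{(N)}\}$, where $N\geq2$ and $0<\delta^{(1)}<\dots<\delta^{(N)}$. Firms assign type $n$ its true probability $p_n\geq0$, while the agent assigns it $q_n>0$. The corresponding expectations are $\EF$ and $\EA$, and the mean discount factors are $\dF$ and $\dA$. Let $P_k=\sum_{n\leq k}p_n$ and $Q_k=\sum_{n\leq k}q_n$.

The agent is \emph{optimistic}: $P_k\geq Q_k$ for all $k$. In particular, $p_1>0$. He is \emph{strictly optimistic} if also $p\neq q$, and then $\dA>\dF$. If some $p_n$ is zero we take $\lv=0$, as CG do. A history $H^t=(\delta_1,\dots,\delta_t)$ is \emph{reached} if it has positive true probability. We identify $H^T$ with $H^{T-1}$.

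\textbf{Equilibrium contracts. }Given $\delta_1$, an \emph{equilibrium contract} is a choice of utilities $v_t(H^t)\in\mathcal V$ that maximises $\EA[\sum_tD_tv_t\mid\delta_1]$ subject to truthful reporting being optimal at every history at dates $2,\dots,T-1$, and to
\[
\EF\Big[\sum_{t=1}^TR^{1-t}\phi(v_t)\,\Big|\,\delta_1\Big]\leq I_T.
\]
CG show that this problem describes the outcome of competition among firms when $p$ has full support (their Proposition 5), and when $N=2$ and $p_1=1$ (their Section 3). Our results apply to every solution of the problem.\footnote{CG prove existence for full support. If $\lv=0$, inequality (\ref{eq:BOUND}) in the Appendix shows that the feasible set is compact for any $p$ with $p_1>0$.}

\textbf{Efficient policy. }The efficient policy maximises $\EF[\sum_tD_tv_t]$ subject only to the firm breaking even in expectation. As in CG, these expectations include $\delta_1$. Superscripts $E$ and $B$ distinguish equilibrium and efficient policies where needed. Under the Inada condition, the first-order conditions show that $c_1^B$ does not depend on $\delta_1$ and that, at reached histories,
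\begin{equation}
\frac{1}{u'(c_t^B)}=\frac{R^{t-1}D_t}{u'(c_1^B)}.\label{eq:EFFICIENT}
\end{equation}

\section{Backloading at every date}\label{sec:DATE}

A \emph{continuation contract from date $t\geq2$} specifies utilities at dates $t,\dots,T$ as functions of reports from date $t$ onwards, and satisfies the incentive constraints at those dates. Its \emph{value} is the agent's expected payoff under his own beliefs, discounted to $t$, before he learns $\delta_t$. Its \emph{cost} is the firm's expected expenditure, discounted to $t$. Let $K_t(z)$ be the infimum of the cost over continuation contracts with value $z\in\mathcal V$. Thus $K_T=\phi$.

\begin{lem}\label{lem:COST}
The function $K_t$ is finite and convex. If $z>\lv$ and the infimum is attained at $z$, then $K_t$ is differentiable at $z$ and $K_t'(z)>0$. After every reached history $H^{t-1}$, the continuation of an equilibrium contract attains the infimum for its value.
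\end{lem}

Fix an equilibrium contract, a date $t\in\{2,\dots,T-1\}$ and a reached history $H^{t-1}$, with continuation value $U$. Let $w_n$ be the date-$t$ utility of type $n$ and $z_n$ the value of his continuation from $t+1$. The date-$t$ incentive constraints are
\begin{equation}
w_n+\delta^{(n)}z_n\geq w_m+\delta^{(n)}z_m\quad\text{for all }m,n.\label{eq:IC}
\end{equation}
Types with the same pair $(w_n,z_n)$ are \emph{pooled}. Using right derivatives, define
\[
\lambda=K_t'(U),\qquad a_n=\phi'(w_n),\qquad b_n=\frac{K_{t+1}'(z_n)}{R},\qquad G_k=\sum_{n\leq k}p_na_n-\lambda Q_k.
\]
Here $a_n$ and $b_n$ are the marginal costs of current and future utility. Efficient interior timing for type $n$ requires $b_n=\delta^{(n)}a_n$, and backloading corresponds to $b_n>\delta^{(n)}a_n$. The quantity $G_k$ is the firm's net gain from taking a unit of current utility from the lowest $k$ types, when the agent's value is priced at $\lambda$.

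\begin{lem}\label{lem:WEDGE}
Suppose $U>\lv$.
\begin{enumerate}
\item[(i)] We have $\sum_{n\leq k}p_na_n\geq\lambda P_k$, and hence $G_k\geq0$, for all $k$. Every local upward incentive constraint holds with equality.
\item[(ii)] If $w_n>\lv$ and $j\geq n$ is the highest type pooled with $n$, then
\begin{equation}
\Big(\sum_{m=n}^jp_m\Big)\big(b_n-\delta^{(n)}a_n\big)\geq\big(\delta^{(n)}-\delta^{(n-1)}\big)G_{n-1}+\lambda\sum_{m=n}^jq_m\big(\delta^{(m)}-\delta^{(n)}\big),\label{eq:KEY}
\end{equation}
where the first term on the right is zero for $n=1$.
\item[(iii)] If $z_1>\lv$, then $b_1\leq\delta^{(1)}a_1$. If also $w_1>\lv$, then $b_1=\delta^{(1)}a_1$ and $w_1>w_2$.
\end{enumerate}
\end{lem}

Inequality (\ref{eq:KEY}) identifies two reasons to delay the consumption of type $n$. The first is the one found by CG: delay deters imitation from below, and so allows utility to be taken from lower types. The second arises under pooling: the more patient members of the pool gain from a delay that leaves type $n$ indifferent. Both push in the same direction.

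The Inada condition does not by itself guarantee that every type consumes a positive amount. It does have the following consequences.

\begin{lem}\label{lem:INADA}
Under the Inada condition, $c_1>0$ and the date-2 continuation value $U$ satisfies $K_2'(U)=R\delta_1/u'(c_1)$. At every reached $H^{t-1}$ with $2\leq t\leq T-1$, each of $U$, $w_1$ and $z_1$ exceeds $\lv$. In particular, the lowest type is never pooled.
\end{lem}

A \emph{revision at $H^t$} is a new choice of $c_t$ and of the continuation contract from $t+1$ that does not raise the firm's expected cost conditional on $H^t$. As in CG's Proposition 6, it ignores incentive constraints up to date $t$. It must respect all later ones.

\begin{prop}\label{prop:MAIN}
Consider any $T\geq3$, any equilibrium contract, any $t\in\{2,\dots,T-1\}$ and any reached history $H^t$.
\begin{enumerate}
\item[(a)] If $c_t>0$, then for every $s\in\{t+1,\dots,T\}$,
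\begin{equation}
\EF\Big[\frac{1}{u'(c_s)}\,\Big|\,H^t\Big]\geq\frac{R^{s-t}\,\delta_t\,\dA^{\,s-t-1}}{u'(c_t)}.\label{eq:MAIN}
\end{equation}
\item[(b)] Let $\delta_t>\delta^{(1)}$. Suppose either that the Inada condition holds, or that $c_t>0$ and consumption after $H^t$ is not identically zero. Then (\ref{eq:MAIN}) holds strictly. Moreover, some revision at $H^t$ raises $c_t$, weakly lowers consumption at every later history, and strictly raises the agent's expected payoff given $H^t$ under both his own and the true probabilities.
\item[(c)] If $\delta_t=\delta^{(1)}$, no revision at $H^t$ raises the agent's expected payoff under his own beliefs.
\end{enumerate}
\end{prop}

CG's Proposition 6 is the case of part (b) in which $T=3$ and the contract is interior and separating. The cases that part (b) leaves out are those in which all consumption has already been postponed, or there is none to bring forward.

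The result concerns changes in timing that preserve later incentives. It cannot be restated in terms of riskless transfers of consumption. To see this, let $\lv=-\infty$ and $t\leq T-2$. For the lowest type, (\ref{eq:MAIN}) is an equality at $s=t+1$, and $c_{t+1}$ is random by Lemma \ref{lem:INADA}. Jensen's inequality then gives $u'(c_t)<R\delta_t\EF[u'(c_{t+1})\mid H^t]$, as in Rogerson (1985).

Inequality (\ref{eq:KEY}) also shows that separation is a substantive assumption. Let $\lv=-\infty$. Shifting all $z_n$ by a constant gives $\sum_np_nb_n=\lambda\dA$, and so $(1-P_{n-1})b_n\leq\lambda\dA$. If a type $n\in\{2,\dots,N-1\}$ is not pooled with $n+1$, then (\ref{eq:KEY}) gives $p_nb_n>\lambda(\delta^{(n)}-\delta^{(n-1)})(P_{n-1}-Q_{n-1})$. These two types are therefore pooled at all dates $2,\dots,T-1$ and all histories whenever
\[
\frac{p_n}{1-P_{n-1}}\leq\frac{\delta^{(n)}-\delta^{(n-1)}}{\dA}\,(P_{n-1}-Q_{n-1}).
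\]

\section{Findings for long horizons}\label{sec:LONG}

Throughout this section we assume the Inada condition. For $2\leq t\leq T$, define the \emph{cumulative wedge}
\[
\Theta_t=\frac{u'(c_1)}{R^{t-1}D_t}\,\EF\Big[\frac{1}{u'(c_t)}\,\Big|\,H^{t-1}\Big].
\]
By (\ref{eq:EFFICIENT}), the efficient policy has $\Theta_t=1$ on every path. A value above one means that date-$t$ consumption is too high relative to date-1 consumption, given the discount factors realised in between.

Proposition \ref{prop:MAIN} does not sign this wedge. A patient type consumes too late given his resources, but he also receives too few resources, so $\Theta_t$ can fall after a patient draw. The next result determines the balance of the two effects.

\begin{lem}\label{lem:SUPER}
At every reached $H^{t-1}$ with $2\leq t\leq T-1$, the ratios $X_n=\lambda\delta^{(n)}/b_n$ satisfy $\sum_np_nX_n\leq1$.
\end{lem}

Let $\lambda_t$ denote $K_t'$ evaluated at the continuation value after $H^{t-1}$, and put
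\[
M_t=\frac{R^{t-1}D_t}{u'(c_1)\lambda_t}.
\]
Then $M_2=1$ by Lemma \ref{lem:INADA}, and $M_{t+1}=X_nM_t$ when $\delta_t=\delta^{(n)}$. So $(M_t)$ is a positive supermartingale under the true probabilities. Lemma \ref{lem:WEDGE}(i) with $k=N$, together with $K_T=\phi$, gives
\begin{equation}
\Theta_t\geq1/M_t.\label{eq:THETA}
\end{equation}
We say that risk aversion is \emph{regular} if $-cu''(c)/u'(c)$ is bounded above and bounded away from zero on $(0,\infty)$.

\begin{prop}\label{prop:COMPOUND}
Suppose the Inada condition holds. The following hold in any equilibrium contract, under the true probabilities given $\delta_1$.
\begin{enumerate}
\item[(a)] For every $x\in(0,1)$, $\Pr(\Theta_t\leq x\text{ for some }t)\leq x$.
\item[(b)] Suppose the agent is strictly optimistic or risk aversion is regular. There are constants $g>1$ and $C<\infty$, independent of $T$, $I_T$ and $\delta_1$, such that for all $2\leq t\leq T$,
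\[
\Pr\big(\Theta_s\geq g^s\text{ for all }s=t,\dots,T\big)\geq1-Cg^{-t}.
\]
\end{enumerate}
\end{prop}

The reason for part (b) is that $M_t$ could settle at a positive level only if continuation values came to respond to the discount factor almost efficiently, while the marginal cost of current utility hardly responded at all. With regular risk aversion, the impatient type would then imitate the patient one.

For logarithmic utility, the conclusion can be stated in terms of realised consumption.

\begin{cor}\label{cor:LOG}
Let $u(c)=\ln c$ and $\dA<1$. There are $\kappa>0$, $g>1$ and $C<\infty$, independent of $T$, $I_T$ and $\delta_1$, such that for all $2\leq t\leq T$,
\[
\Pr\big(c_s^E\geq\kappa g^sc_s^B\text{ for all }s=t,\dots,T\big)\geq1-Cg^{-t}.
\]
\end{cor}

CG's Corollary 3 shows that, with logarithmic utility and correct beliefs, expected consumption grows at the same rate in equilibrium and under the efficient policy. The two findings are consistent. The efficient policy concentrates late consumption on rare histories with many patient draws. Incentive constraints limit this concentration, and so typical histories receive far too much late consumption.

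We turn to welfare. Let $V_T^E$ and $V_T^B$ be the values of $\EF[\sum_tD_tv_t]$ in equilibrium and under the efficient policy.

\begin{cor}\label{cor:WELFARE}
Under the hypotheses of Proposition \ref{prop:COMPOUND}(b), suppose that $I_T$ is bounded and that $c_1^B$ is bounded away from zero as $T\to\infty$. Then $\liminf_{T\to\infty}(V_T^B-V_T^E)>0$. The condition on $c_1^B$ holds if $\lv=0$, $I_T$ is non-decreasing and $V_T^B$ is bounded.
\end{cor}

For utility functions satisfying the Inada condition, this contains CG's Proposition 3. That result assumes $N=2$, $p_1=1$, $\delta^{(1)}R\leq1$ and a constant income with finite present value, and these assumptions make $V_T^B$ bounded.

Under correct beliefs, Proposition \ref{prop:COMPOUND}(b) requires some restriction on $u$ beyond the Inada condition.

\begin{example}\label{ex:BOUNDED}
Let $\Delta=\{1/4,1/2\}$, $p=q$, $R=1$ and $\lv=0$. Define $u$ by taking $\phi'$ to be the inverse of $\rho(y)=ye^{-1/y}$. The Inada condition holds, yet $\Theta_t\leq\exp(2/u'(I_T))$ at every date and history.
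\end{example}

\section{The role of optimism and independence}\label{sec:LIMITS}

Proposition \ref{prop:MAIN} relies on two assumptions about discount factors. We first show that optimism cannot be replaced by any weaker condition on $p$ and $q$ alone, among beliefs with full support.

\begin{prop}\label{prop:CONVERSE}
Suppose $p$ and $q$ have full support and $P_k<Q_k$ for some $k$. There is a set of discount factors $\Delta\subset(0,1)$ with the following property. For every $u$ with $\lv=-\infty$, every $T$, $R$ and $I_T$, every $t\in\{2,\dots,T-1\}$ and every $H^{t-1}$, inequality (\ref{eq:MAIN}) fails at $s=t+1$ for some type $\delta_t$.
\end{prop}

Now suppose that discount factors follow a commonly known Markov chain. Let $\delta_1$ be public, so that contracting takes place under symmetric information, and consider the problem of Section \ref{sec:MODEL} with expectations taken under this chain.

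\begin{example}\label{ex:MARKOV}
Let $T=4$, $u(c)=\sqrt{2c}$, $\Delta=\{2/5,4/5\}$, $R=25$ and $\delta_1=4/5$. In each period the discount factor switches with probability $\varepsilon$. For all small $\varepsilon>0$, the equilibrium contract is interior and
\[
\EF\Big[\frac{1}{u'(c_3)}\,\Big|\,H^2\Big]<\frac{R\delta_2}{u'(c_2)}\quad\text{when }\delta_2=2/5.
\]
That is, the impatient type's consumption is strictly front-loaded.
\end{example}

In the example, an impatient agent at date 2 is rare, so it is cheap to secure his honesty with generous terms. This tempts a patient agent to report impatience once and then report patience again. His downward constraint binds, and front-loading relaxes it. The high interest rate serves to make later dates important within a four-period model. The example does not determine how much persistence is compatible with backloading.

\section{Conclusions}

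In the model of CG, backloading does not depend on a short horizon, on separation or on interior consumption. It follows from optimism, which includes correct beliefs, and from independence of discount factors over time. Under mild conditions on utility, the distortions accumulate exponentially along typical paths, even where expected growth rates are efficient. We have not identified the best rate of accumulation, nor which persistent processes preserve backloading. As CG point out, distortions under correct beliefs do not by themselves justify regulation, since a regulator would face the same incentive constraints.

\appendix
\section*{Appendix:\ \ Omitted proofs}

We write $d_n=\delta^{(n)}$, and $n\to m$ for the constraint that type $n$ does not gain by reporting $m$.

\subsection*{Proofs of results in Section \ref{sec:DATE}}

\begin{proof}[Proof of Lemma \ref{lem:COST}]
Costs are non-negative, and any value can be delivered by a contract that ignores reports, so $K_t$ is finite. Value and incentive constraints are linear in utilities and cost is convex, so $K_t$ is convex.

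Suppose $\lv=0$. Paying everything at date $t$ shows that $0\leq K_t\leq\phi$. Also, (\ref{eq:IC}) gives
\begin{equation}
w_n+d_nz_n\leq\frac{d_N}{d_1}(w_n+d_1z_n)\leq\frac{d_N}{d_1}(w_1+d_1z_1).\label{eq:BOUND}
\end{equation}
Iterating, the value of a continuation contract is at most a constant times its largest utility on the path where all types are $d_1$. That path has positive true probability. Hence a contract with positive value has positive cost.

Now let a contract attain $K_t(z)$, where $z>\lv$. If $\lv=-\infty$, add $\varepsilon$ to all its date-$t$ utilities. If $\lv=0$, multiply all its utilities by $1+\varepsilon/z$. For $\varepsilon$ near zero, this gives a continuation contract with value $z+\varepsilon$. Its cost is differentiable in $\varepsilon$, with a strictly positive derivative at zero. This cost is at least $K_t(z+\varepsilon)$, with equality at $\varepsilon=0$. Every subgradient of $K_t$ at $z$ must therefore equal that derivative. (This is the argument of Benveniste and Scheinkman, 1979.)

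Finally, the objective and the earlier incentive constraints depend on the continuation after $H^{t-1}$ only through its value. If $H^{t-1}$ is reached and a cheaper continuation has the same value, we can substitute it and use the saving to raise $v_1$. This contradicts optimality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:WEDGE}]
The constraints between adjacent types can be written
\[
d_k(z_{k+1}-z_k)\leq w_k-w_{k+1}\leq d_{k+1}(z_{k+1}-z_k).
\]
They imply that $z_n$ and $b_n$ are non-decreasing, and that $w_n$ and $a_n$ are non-increasing. They also imply that two types are pooled as soon as one coordinate agrees. Summing them gives all of (\ref{eq:IC}).

Any menu satisfying (\ref{eq:IC}) with value $U'$ has $\sum_np_n[\phi(w_n)+K_{t+1}(z_n)/R]\geq K_t(U')\geq K_t(U)+\lambda(U'-U)$. By Lemma \ref{lem:COST}, the equilibrium menu therefore minimises
\[
\sum_np_n\Big[\phi(w_n)+\frac{K_{t+1}(z_n)}{R}\Big]-\lambda\sum_nq_n(w_n+d_nz_n)
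\]
over all such menus, and $\lambda>0$. Call a direction $(\dot w_n,\dot z_n)_n$ \emph{feasible} if a small step along it respects the adjacent constraints and the lower bound $\lv$. The function $K_{t+1}$ is differentiable at $z_n$ whenever $p_n>0$ and $z_n>\lv$. So every feasible direction satisfies
\begin{equation}
\sum_np_n(a_n\dot w_n+b_n\dot z_n)\geq\lambda\sum_nq_n(\dot w_n+d_n\dot z_n).\label{eq:VI}
\end{equation}
When describing a direction, we leave unmentioned types unchanged.

\textbf{Part (i). }The direction $(1,0)$ for all types gives $\bar a\equiv\sum_np_na_n\geq\lambda$. Moreover,
\begin{equation}
G_k=\sum_{m\leq k<n}p_mp_n(a_m-a_n)+P_k(\bar a-\lambda)+\lambda(P_k-Q_k),\label{eq:G}
\end{equation}
and all three terms are non-negative. This proves the inequalities.

Suppose $k\to k+1$ is slack. Then $w_k>w_{k+1}$, so the direction $(-1,0)$ for types $n\leq k$ is feasible, and (\ref{eq:VI}) gives $G_k\leq0$. But the first term of (\ref{eq:G}) is strictly positive if $P_k<1$, and the last is strictly positive if $P_k=1$. This is a contradiction, so upward constraints bind. (For full support, this is CG's Lemma 4.) It follows that $k+1\to k$ is slack whenever $k$ and $k+1$ are not pooled.

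\textbf{Part (ii). }Take the direction $(-d_n,1)$ for types $n,\dots,j$ and $(-(d_n-d_{n-1}),0)$ for types below $n$. Constraints within each group are unaffected. The constraint $n-1\to n$ is unchanged, $n\to n-1$ and $j\to j+1$ are weakly relaxed, and $j+1\to j$ is slack. Current utility falls only for types with $w_m\geq w_n>\lv$. So the direction is feasible, and (\ref{eq:VI}) is exactly (\ref{eq:KEY}).

\textbf{Part (iii). }If $z_1>\lv$, the direction $(d_1,-1)$ for type 1 is feasible, since it leaves $1\to2$ unchanged and relaxes $2\to1$. So $b_1\leq d_1a_1$. If also $w_1>\lv$, then (\ref{eq:KEY}) with $n=1$ gives $b_1\geq d_1a_1$, strictly if $j>1$. Hence equality holds and $j=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:INADA}]
Let $U$ be the date-2 continuation value. No change in $(v_1,U)$ that keeps $v_1+\delta_1U$ fixed can lower $\phi(v_1)+K_2(U)/R$. If $\lv=0$, the Inada condition and $0\leq K_t\leq\phi$ give $\phi'(0)=K_t'(0)=0$. At least one of $v_1$ and $U$ is positive, and its marginal cost is then positive, so both must be positive. For either value of $\lv$, the first-order condition is thus $K_2'(U)=R\delta_1\phi'(v_1)$.

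The remaining inequalities need proof only for $\lv=0$. Suppose $U>0$ at a reached history. If $w_1=0$, then $z_1>0$ by (\ref{eq:BOUND}). Lemmas \ref{lem:COST} and \ref{lem:WEDGE}(iii) then give $0<b_1\leq d_1a_1=0$, which is impossible. So $w_1>0$, and (\ref{eq:KEY}) gives $b_1\geq d_1a_1>0$. Since $K_{t+1}'(0)=0$, we have $z_n\geq z_1>0$ for all $n$. The result follows by induction on $t$ and Lemma \ref{lem:WEDGE}(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:MAIN}]
Let $\delta_t=d_n$, so that $p_n>0$. In parts (a) and (b) we have $U>\lv$, because $c_t>0$ or by Lemma \ref{lem:INADA}.

\textbf{Part (a). }Inequality (\ref{eq:KEY}) gives $b_n\geq d_na_n$. Add $\varepsilon>0$ to all date-$s$ utilities in the continuation after $H^t$. This preserves its incentive constraints and raises its value by $\varepsilon\dA^{\,s-t-1}$. The original continuation attains $K_{t+1}(z_n)$, so letting $\varepsilon\downarrow0$ gives
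\begin{equation}
R^{-(s-t-1)}\,\EF[\phi'(v_s)\mid H^t]\geq\dA^{\,s-t-1}Rb_n.\label{eq:SHIFT}
\end{equation}
The two inequalities together give (\ref{eq:MAIN}).

\textbf{Part (b). }Under either hypothesis $z_n>\lv$, so $b_n>0$. We claim that $b_n>d_na_n$. If $c_t=0$, the Inada condition holds and $a_n=0$, which proves the claim. Otherwise $w_n>\lv$. Type $n$ is then not pooled with type 1, since that would contradict Lemma \ref{lem:WEDGE}(iii). So (\ref{eq:G}) gives $G_{n-1}\geq p_1p_n(a_1-a_n)>0$, and the claim follows from (\ref{eq:KEY}). By (\ref{eq:SHIFT}), inequality (\ref{eq:MAIN}) is strict.

To construct the revision, lower the continuation value by a small $\varepsilon>0$, using the shift or the scaling in the proof of Lemma \ref{lem:COST}. Raise $w_n$ by $d_n\varepsilon$. The agent's payoff under his own beliefs is unchanged, and cost falls by $(b_n-d_na_n)\varepsilon+o(\varepsilon)>0$. Spending the saving on $c_t$ makes him strictly better off.

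It remains to check that the continuation payoff under the true probabilities also falls by at most $\varepsilon$. For the shift, it falls by exactly $\varepsilon$. For the scaling, it suffices to show that, when $\lv=0$, the true expected payoff of any continuation contract is at most its value. This holds at date $T$. If it holds from the next date onwards, the true payoff of a contract with menu $(w_m,z_m)_m$ is at most $\sum_mp_m(w_m+d_mz_m)$. Since $w_m+d_mz_m=\max_k(w_k+d_mz_k)$ is non-decreasing in $m$, optimism bounds this by $\sum_mq_m(w_m+d_mz_m)$, as required.

\textbf{Part (c). }If $U=\lv=0$, the cost after $H^t$ is zero, and any positive payoff has positive cost. Otherwise, by (\ref{eq:BOUND}) when $\lv=0$, at least one of $w_1$ and $z_1$ exceeds $\lv$. Let $\ell=a_1$ if $w_1>\lv$, and $\ell=b_1/d_1$ if not, so that $\ell>0$. By Lemma \ref{lem:WEDGE}(ii) and (iii), $(w_1,z_1)$ satisfies the first-order conditions for minimising the convex function $\phi(w)+K_{t+1}(z)/R-\ell(w+d_1z)$ on $\mathcal V^2$. A higher payoff therefore requires a higher cost.
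\end{proof}

\subsection*{Proofs of results in Section \ref{sec:LONG}}

\begin{proof}[Proof of Lemma \ref{lem:SUPER}]
By Lemma \ref{lem:INADA}, $0<b_1\leq\dots\leq b_N$. Let $S_k=\sum_{n\leq k}p_n(b_n-\lambda d_n)$. The direction $(0,1)$ for all types gives
\begin{equation}
\sum_np_nb_n\geq\lambda\dA,\label{eq:MEANB}
\end{equation}
so $S_N\geq\lambda(\dA-\dF)\geq0$.

Suppose $k<N$ is not pooled with $k+1$. Then $w_k>\lv$ and $k+1\to k$ is slack. The direction $(-d_k,1)$ for types $n\leq k$ leaves $k\to k+1$ unchanged, so it is feasible. By (\ref{eq:VI}) and Lemma \ref{lem:WEDGE}(i),
\[
\sum_{n\leq k}p_nb_n\geq\lambda d_kP_k-\lambda\sum_{n\leq k}q_n(d_k-d_n).
\]
Hence $S_k\geq\lambda\sum_n(p_n-q_n)\max\{d_k-d_n,0\}$, which is non-negative by optimism. Summation by parts gives
\[
1-\sum_np_nX_n=\sum_n\frac{p_n(b_n-\lambda d_n)}{b_n}=\frac{S_N}{b_N}+\sum_{k<N}S_k\Big(\frac1{b_k}-\frac1{b_{k+1}}\Big).
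\]
A term in the last sum is zero if $k$ and $k+1$ are pooled, and non-negative otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:COMPOUND}]
Part (a) follows from (\ref{eq:THETA}) and the maximal inequality for non-negative supermartingales, which gives $\Pr(\max_tM_t\geq1/x)\leq xM_2=x$.

For part (b), given $\eta\in(0,1)$, call a reached history \emph{distorted} if $|X_n-1|>\eta$ there for some $n$ with $p_n>0$. We first find $\eta$, depending only on $u$, $R$, $\Delta$, $p$ and $q$, such that for $2\leq t\leq T-2$ and every reached $H^{t-1}$, at least one of $H^{t-1}$ and $(H^{t-1},d_1)$ is distorted.

\textbf{Case 1: strict optimism. }By (\ref{eq:MEANB}), $\sum_np_nd_n/X_n\geq\dA$. So $X_n\leq\dF/\dA$ for some $n$ with $p_n>0$. Any $\eta<1-\dF/\dA$ makes every reached history distorted.

\textbf{Case 2: $p=q$ and risk aversion is regular. }Let $f(x)$ be the utility at which $\phi'=e^x$. At the corresponding consumption $c$, with $\gamma(c)=-cu''(c)/u'(c)$, we have
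\[
f'(x)=\frac{cu'(c)}{\gamma(c)}\qquad\text{and}\qquad\frac{d}{dx}\ln\big(cu'(c)\big)=\frac{1}{\gamma(c)}-1.
\]
By regularity, there is $B<\infty$ such that
\begin{equation}
f'(x)\leq Bf'(y)\quad\text{whenever }|x-y|\leq|\ln(Rd_1)|+3.\label{eq:REGULAR}
\end{equation}

Suppose neither history is distorted, and use hats for quantities at $(H^{t-1},d_1)$. Since $b_1=d_1a_1$, we have $X_1=\lambda/a_1$. Hence
\[
(1-\eta)a_1\leq\lambda\leq\bar a\leq a_1-p_N(a_1-a_N).
\]
For $\eta<p_N$, it follows that $\sigma\equiv\ln(a_1/a_N)\leq-\ln(1-\eta/p_N)$. Also $\sigma>0$, because type 1 is not pooled. At the next date,
\[
\hat\lambda=Rb_1=Rd_1a_1\qquad\text{and}\qquad\hat\lambda\leq\hat a_1\leq\hat\lambda/(1-\eta).
\]

Put $\tau=2B\sigma/d_1$ and $h=(w_1-w_N)/d_1>0$. Take $\eta$ small enough that $\sigma$, $\tau$ and $-\ln(1-\eta)$ are all at most one. Then (\ref{eq:REGULAR}) applies to any $x\in[\ln a_N,\ln a_1]$ and $y\in[\ln\hat a_1,\ln\hat a_1+\tau]$. By the mean value theorem,
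\[
f(\ln\hat a_1+\tau)-\hat w_1\geq\frac{\tau}{B}\cdot\frac{w_1-w_N}{\sigma}=2h.
\]
Therefore $\phi'(\hat w_1+2h)\leq e^\tau\hat\lambda/(1-\eta)$.

Add $2h$ to all date-$(t+1)$ utilities after $(H^{t-1},d_1)$, of which $\hat w_1$ is the largest. This shows that
\[
K_{t+1}(z_1+2h)\leq K_{t+1}(z_1)+2h\,\phi'(\hat w_1+2h).
\]
Convexity gives $K_{t+1}(z_1+h)\geq K_{t+1}(z_1)+h\hat\lambda$, and the constraint $1\to N$ gives $z_N\leq z_1+h$. Hence
\[
\frac{b_N}{b_1}=\frac{K_{t+1}'(z_N)}{\hat\lambda}\leq\frac{K_{t+1}(z_1+2h)-K_{t+1}(z_1+h)}{h\hat\lambda}\leq\frac{2(1-\eta/p_N)^{-2B/d_1}}{1-\eta}-1.
\]
On the other hand,
\[
\frac{b_N}{b_1}=\frac{d_N}{d_1}\cdot\frac{X_1}{X_N}\geq\frac{d_N}{d_1}\cdot\frac{1-\eta}{1+\eta}.
\]
As $\eta\downarrow0$, the upper bound tends to $1$ and the lower bound to $d_N/d_1>1$. Any sufficiently small $\eta$ thus gives a contradiction, as required.

\textbf{Exponential decay. }By Lemma \ref{lem:SUPER},
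\[
\sum_np_n\sqrt{X_n}\leq1-\tfrac12\sum_np_n\big(\sqrt{X_n}-1\big)^2\leq1.
\]
At a distorted history the left side is at most $1-\kappa_0$, where $\kappa_0=\frac12(\sqrt{1+\eta}-1)^2\min\{p_n:p_n>0\}$. If $H^{t-1}$ is not distorted, then $X_1\geq1-\eta$ and $(H^{t-1},d_1)$ is distorted. In either case, with $\kappa_1=p_1\kappa_0\sqrt{1-\eta}$,
\[
\EF\big[\sqrt{M_{t+2}}\mid H^{t-1}\big]\leq(1-\kappa_1)\sqrt{M_t}.
\]
Let $g=(1-\kappa_1)^{-1/3}$. Then $\EF[\sqrt{M_s}\mid\delta_1]\leq(1-\kappa_1)^{\lfloor(s-2)/2\rfloor}\leq g^{-3(s-3)/2}$. By (\ref{eq:THETA}) and Markov's inequality,
\[
\Pr(\Theta_s<g^s)\leq\Pr(M_s>g^{-s})\leq g^{9/2-s}.
\]
Summing over $s\geq t$ proves the result with $C=g^{9/2}/(1-1/g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LOG}]
Let $A_t=\sum_{k=0}^{T-t}\dA^{\,k}$, which is at most $A=1/(1-\dA)$. Adding $\varepsilon$ to every utility in a continuation contract from $t$ raises its value by $A_t\varepsilon$ and multiplies its cost by $e^\varepsilon$. So $K_t(z)=K_t(0)e^{z/A_t}$. Lemma \ref{lem:INADA} and the break-even condition then give
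\[
c_1^E=\frac{I_T}{1+\delta_1A_2}\geq\frac{c_1^B}{1+d_NA}.
\]

Since $\lv=-\infty$, we have $p_N>0$, and (\ref{eq:MEANB}) is an equality because the opposite direction is also feasible. Thus $b_N\leq\lambda\dA/p_N$, while $b_1=d_1a_1\geq d_1\lambda$. By the constraint $N\to1$,
\[
w_1-w_N\leq d_N(z_N-z_1)=d_NA_{t+1}\ln\frac{b_N}{b_1}\leq d_NA\ln\frac{\dA}{p_Nd_1}\equiv L.
\]
Hence $c_t^E\geq e^{-L}\EF[c_t^E\mid H^{t-1}]$, which also holds trivially at $t=T$. By (\ref{eq:EFFICIENT}), this conditional mean equals $\Theta_tc_t^Bc_1^E/c_1^B$. Now take $\kappa=e^{-L}/(1+d_NA)$ and apply Proposition \ref{prop:COMPOUND}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:WELFARE}]
Let $\ell_T=1/u'(c_1^B)$, which stays in a compact subset of $(0,\infty)$. Both policies exhaust the budget, so (\ref{eq:EFFICIENT}) gives
\[
\ell_T(V_T^B-V_T^E)=\sum_{t=1}^TR^{1-t}\,\EF\big[\phi(v_t^E)-\phi(v_t^B)-\phi'(v_t^B)(v_t^E-v_t^B)\big].
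\]
Each bracket is non-negative. Suppose the left side tends to zero along a subsequence, on which we may assume that $\ell_T$ converges. At each fixed reached history, $v_t^B$ converges to an interior limit. By strict convexity of $\phi$, $v_t^E$ has the same limit. So for each fixed $t$, the equilibrium wedge $\Theta_t$ tends to one at every reached history. This contradicts Proposition \ref{prop:COMPOUND}(b) for any $t$ with $Cg^{-t}<1$.

For the last claim, $\lv=0$ implies $v\phi'(v)\geq\phi(v)$. Hence $\ell_TV_T^B=\sum_tR^{1-t}\EF[v_t^B\phi'(v_t^B)]\geq I_T$. This bounds $\ell_T$ away from zero and, by the Inada condition, also $c_1^B$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:BOUNDED}]
Consider any history at a date $2\leq t\leq T-1$. By Lemma \ref{lem:INADA}, the two types are not pooled and $z_2>0$. We have $a_2\leq\lambda$: either $w_2=0$ and $a_2=0$, or the direction $(-1,0)$ for both types is feasible and $\bar a=\lambda$. The direction $(d_1,-1)$ for type 2 is feasible, and gives
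\[
b_2\leq d_1a_2+\lambda(d_2-d_1)\leq\lambda d_2=\lambda/2.
\]
Therefore $X_2\geq1$, $\lambda_{t+1}\leq\lambda_t/2$ and $a_1=4b_1\leq2\lambda$.

These bounds hold at every history. So all marginal costs $\phi'(v_s)$ at later dates are at most $\lambda$, and all later utilities are at most $\rho(\lambda)$. Hence $z_2\leq2\rho(\lambda)$ and
\[
\rho(a_1)=w_1=w_2+d_1(z_2-z_1)\leq\tfrac32\rho(\lambda).
\]
Since $a_1\geq\lambda$, this implies $1/\lambda-1/a_1\leq\ln\frac32<1$. So $1/X_1=a_1/\lambda\leq1+a_1\leq1+2\lambda$. As $\Theta_tM_t$ equals $\bar a/\lambda\leq a_1/\lambda$ for $t<T$ and one for $t=T$, we obtain
\[
\Theta_t\leq\prod_{s=2}^t(1+2\lambda_s)\leq e^{4\lambda_2}.
\]
Finally, $\lambda_2=\delta_1/u'(c_1)\leq1/(2u'(I_T))$.
\end{proof}

\subsection*{Proofs of results in Section \ref{sec:LIMITS}}

\begin{proof}[Proof of Proposition \ref{prop:CONVERSE}]
With full support, Lemma \ref{lem:COST}, the monotonicity of $a_n$ and $b_n$, and (\ref{eq:VI}) do not use optimism. Since $\lv=-\infty$, the directions $(\pm1,0)$ and $(0,\pm1)$ for all types give $\sum_np_na_n=\lambda$ and $\sum_np_nb_n=\lambda\dA$. The proof of Lemma \ref{lem:COST} gives $Rb_n=\EF[\phi'(v_{t+1})\mid H^{t-1},d_n]$.

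Suppose (\ref{eq:MAIN}) holds at $s=t+1$ for all types, so that $b_n\geq d_na_n$ for all $n$. Then $d_1a_1\leq b_1\leq\lambda\dA$, and
\begin{equation}
d_N-\dA\leq\frac1\lambda\sum_np_n(d_N-d_n)a_n\leq\frac{a_1}{\lambda}(d_N-\dF)\leq\frac{\dA}{d_1}(d_N-\dF).\label{eq:CONVERSE}
\end{equation}
For any numbers $e_n$, we have $\sum_n(q_n-p_n)e_n=\sum_{m<N}(P_m-Q_m)(e_{m+1}-e_m)$. Choose $e_1<\dots<e_N$, with $e_{k+1}-e_k$ large, so that this is negative. Let $d_n=\frac12+\varepsilon e_n$. The ratio $(d_N-\dA)/(d_N-\dF)$ then exceeds one and does not depend on $\varepsilon$, while $\dA/d_1\to1$ as $\varepsilon\downarrow0$. So (\ref{eq:CONVERSE}) fails for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:MARKOV}]
Here $\phi(v)=v^2/2$. Let $i,j\in\{1,2\}$ index the types at dates 2 and 3, and let $\pi_{ij}$ be the transition probabilities. For $\ell>0$, write
\[
v_2=20\ell x_i,\qquad v_3=200\ell x_{ij},\qquad v_4=2000\ell y_{ij}.
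\]
Up to the factor $20\ell$, the payoff of a date-2 type $i$ who reports $k$ and is then truthful is
\[
W(i,k)=x_k+4i\sum_j\pi_{ij}(x_{kj}+4jy_{kj}).
\]
The agent's date-1 payoff, less $1/\ell$ times the firm's cost, equals $v_1-v_1^2/(2\ell)+16\ell J$, where
\[
J=\sum_i\pi_{2i}\Big\{W(i,i)-\tfrac12x_i^2-\sum_j\pi_{ij}\big(2x_{ij}^2+8y_{ij}^2\big)\Big\}.
\]
It suffices to maximise the strictly concave function $J$ subject to the incentive constraints, and to check that the maximiser is positive. We then set $v_1=\ell$ and choose $\ell$ so that the firm breaks even.

\textbf{First-order conditions. }Put multipliers $\varepsilon\alpha$ on $W(1,1)\geq W(1,2)$ and $\varepsilon^2\beta$ on $W(2,2)\geq W(2,1)$. Put $4\pi_{2i}\varepsilon\mu_i$ on the date-3 upward constraint $x_{i1}+4y_{i1}\geq x_{i2}+4y_{i2}$, and zero on the date-3 downward constraints. Stationarity is equivalent to
\begin{gather*}
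x_1=1+\alpha-\varepsilon\beta,\qquad x_2=1-\frac{\varepsilon(\alpha-\varepsilon\beta)}{1-\varepsilon},\\
x_{i1}=y_{i1}=\omega_{i1}+\frac{\varepsilon\mu_i}{\pi_{i1}},\qquad x_{i2}=\omega_{i2}-\frac{\varepsilon\mu_i}{\pi_{i2}},\qquad y_{i2}=x_{i2}+\omega_{i2},
\end{gather*}
where
\[
\omega_{1j}=1+\alpha-2\varepsilon\beta\frac{\pi_{2j}}{\pi_{1j}},\qquad\omega_{2j}=2+\frac{1}{1-\varepsilon}\Big(2\varepsilon^2\beta-\varepsilon\alpha\frac{\pi_{1j}}{\pi_{2j}}\Big).
\]
Requiring the four constraints with multipliers to bind gives a linear system in $(\alpha,\beta,\mu_1,\mu_2)$. Its coefficients extend continuously to $\varepsilon=0$.

\textbf{The limiting system. }At $\varepsilon=0$, writing $\omega=1+\alpha-2\beta$, we have
\begin{gather*}
x_1=x_{11}=y_{11}=1+\alpha,\qquad x_{12}=\omega-\mu_1,\qquad y_{12}=2\omega-\mu_1,\\
x_{21}=y_{21}=2-\alpha+\mu_2,\qquad(x_2,x_{22},y_{22})=(1,2,4).
\end{gather*}
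The four equations are
\[
5x_{21}=18,\qquad21x_1=1+20x_{21},\qquad5x_1=9\omega-5\mu_1,\qquad273=x_1+8(17\omega-9\mu_1).
\]
This system is non-singular, with solution
\[
\alpha=\tfrac{52}{21},\qquad\beta=\tfrac{79}{336},\qquad\mu_1=\tfrac{325}{168},\qquad\mu_2=\tfrac{428}{105}.
\]
It gives $x_{12}=\frac{15}{14}$, $y_{12}=\frac{685}{168}>y_{11}=\frac{73}{21}$ and $y_{22}=4>y_{21}=\frac{18}{5}$.

By continuity, for small $\varepsilon>0$ the system has a solution in which all four multipliers and all utilities are positive and $y_{i2}>y_{i1}$. This last inequality, with the binding upward constraint, implies the date-3 downward constraint. The Karush--Kuhn--Tucker conditions therefore hold, and we have found the optimum. When $\delta_2=2/5$,
\[
\EF[\phi'(v_3)\mid H^2]-R\delta_2\phi'(v_2)=200\ell\Big(\sum_j\pi_{1j}x_{1j}-x_1\Big)=-200\ell\varepsilon\beta<0.\qedhere
\]
\end{proof}

\section*{References}
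\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Battaglini, M. and R. Lamba (2019). Optimal dynamic contracting: The first-order approach and beyond. \emph{Theoretical Economics} 14.

Benveniste, L. and J. Scheinkman (1979). On the differentiability of the value function in dynamic models of economics. \emph{Econometrica} 47.

Chatterjee, S. and D. F. Garrett (2026). Competitive credit and present bias: A stochastic discounting approach. arXiv:2602.09728.

Citanna, A. and P. Siconolfi (2022). Na\"ive stochastic present bias and credit. Working paper.

Farhi, E. and I. Werning (2013). Estate taxation with altruism heterogeneity. \emph{American Economic Review} 103(3).

Gottlieb, D. and X. Zhang (2021). Long-term contracting with time-inconsistent agents. \emph{Econometrica} 89.

Green, E. (1987). Lending and the smoothing of uninsurable income. In \emph{Contractual Arrangements for Intertemporal Trade}, University of Minnesota Press.

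Guesnerie, R. and J. Seade (1982). Nonlinear pricing in a finite economy. \emph{Journal of Public Economics} 17.

Heidhues, P. and B. K\H{o}szegi (2010). Exploiting na\"ivete about self-control in the credit market. \emph{American Economic Review} 100.

Hellwig, M. (2007). A contribution to the theory of optimal utilitarian income taxation. \emph{Journal of Public Economics} 91.

Kakutani, S. (1948). On equivalence of infinite product measures. \emph{Annals of Mathematics} 49.

Loch-Temzelides, T. (2026). Optimal insurance with persistent private information: Welfare and finite-horizon approximation. arXiv:2612.31801.

Rogerson, W. (1985). Repeated moral hazard. \emph{Econometrica} 53.

Spear, S. and S. Srivastava (1987). On repeated moral hazard with discounting. \emph{Review of Economic Studies} 54.

Thomas, J. and T. Worrall (1990). Income fluctuation and asymmetric information: An example of a repeated principal-agent problem. \emph{Journal of Economic Theory} 51.

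\endgroup
\end{document}
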